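\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Flights on All Scales and the Breakdown of the Random Walk Picture\\ in the Oslo Rice Pile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a grain crosses the stationary Oslo rice pile of size $L$ in $L^{o(1)}$ flights on average. The continuous time random walk of Bogu\~n\'a and Corral [Phys. Rev. Lett. {\bf 78}, 4950 (1997)] requires a number proportional to $L$. With high probability, the flight that carries the grain past position $x$ has length $x^{1+o(1)}$, and the time needed to get there equals, up to a factor $x^{o(1)}$, the inverse of the probability that an avalanche reaches $x$. Flight lengths, and trapping times below the typical transit time, are therefore spread over all scales. The proofs use no scaling hypothesis and hold for any order of the topplings.
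\end{abstract}
\maketitle

Slowly driven granular piles are the standard testing ground of self-organized criticality \cite{BTW}. Piles of elongated rice grains show power-law avalanches \cite{Frette}, and they also allow one to follow single grains. Christensen {\it et al.} \cite{Christensen} found that the transit times of colored tracers are very broadly distributed, and reproduced this behavior with the cellular automaton now called the Oslo model. Its avalanche exponents are known accurately from simulations \cite{GDM} and its steady state has an algebraic description \cite{Dhar}. Much less is known about the motion of its grains.

Bogu\~n\'a and Corral \cite{BC} described that motion as a continuous time random walk, with independent flights and trapping times whose laws do not depend on position. They inferred that both laws have a finite mean and a power-law tail with exponent close to $2.2$. A grain would then need of order $L$ flights to cross a pile of size $L$. Related descriptions have been used for other sandpiles \cite{Carreras}. Dhar and Pradhan \cite{DP,PD} later showed that the mean transit time equals the mean active mass, and argued that deep burial changes the tail exponent of the residence times to $2$, with logarithmic corrections. To our knowledge the statistics of the flights has not been derived from the rules of the model. In this Letter we obtain it rigorously, up to subpolynomial factors, and find that it is incompatible with such a walk.

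The model has stacks of $h_x$ grains at $x=1,\dots,L$, with $h_{L+1}=0$ and slopes $z_x=h_x-h_{x+1}$. A site whose slope exceeds its threshold topples: its top grain moves to the top of stack $x+1$, or leaves the pile if $x=L$. The threshold is then reset to $2$ with probability $\theta\in(0,1)$ and to $1$ otherwise. At each time step one grain is added at $x=1$ and the pile relaxes completely. Unstable sites may topple in any order, provided that the same rule is used in every avalanche. This includes the parallel update of Refs.~\cite{Christensen,BC}, where $\theta=1/2$.

Consider a tracer added in the steady state. As in Ref.~\cite{BC}, a {\it flight} is its total displacement in an avalanche that moves it, and a {\it trapping time} is the wait before a flight. The exit counts as site $L+1$. Let $N_x$ be the number of flights that start in $[1,x]$. Let $l_x$ be the length of the flight that crosses the bond $(x,x+1)$, and $T_x$ the age of the tracer at that moment. Let $p(x)$ be the probability that site $x$ topples in a given avalanche. We write
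\[
\Lambda(x)=\exp\big(C\sqrt{\ln x\,\ln\ln x}\big)=x^{o(1)},
\]
with $\Lambda(x)=\Lambda(16)$ for $x<16$. The constant $C$ depends only on $\theta$ and may change from one occurrence to the next, also inside $\Lambda$.

Our main result is that, for all $1\le y\le x\le L$,
\begin{equation}
P(\text{the tracer makes a flight from $y$ to a site beyond $x$})\le \Lambda(x)/x .
\label{main}
\end{equation}
Consequently the number of flights and the mean flight length satisfy
\begin{equation}
\langle N_x\rangle\le\Lambda(x),\qquad \langle l\rangle\equiv L/\langle N_L\rangle\ge L/\Lambda(L).
\label{number}
\end{equation}
Moreover, for $1\le K\le x\le L$,
\begin{align}
P\big(x/K\le l_x\le Kx\big)&\ge1-\Lambda(x)/K, \label{length}\\
P\big(1/K\le p(x)T_x\le K\big)&\ge1-\Lambda(x)/\sqrt K. \label{time}
\end{align}

The reason behind (\ref{main}) is a cancellation. Avalanches reach $x$ with a probability $p(x)$ that is not known analytically. We shall prove that the profile is flat, on all scales up to $x$, to within $\Lambda(x)/[xp(x)]$. This limits the depth to which those avalanches dig, and $p(x)$ drops out of the product.

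We use the mapping of the pile onto a pinned interface \cite{PB}, with its no-passing \cite{Middleton} and abelian \cite{Dhar} properties. Constructing stable configurations by percolation is an idea from Refs.~\cite{DDS,HJJ}. A union bound over boundary data like the one below is used for activated random walk in Ref.~\cite{JJM}, which also conjectures a relation between fluctuation and avalanche exponents for that model. We need two standard inequalities for increasing events of independent variables \cite{ineq}. Such events are positively correlated (Harris), and $J$ disjoint occurrences of an event of probability $q$ have probability at most $q^J$ (van den Berg and Kesten).

\medskip
Let us set up the interface. Take independent thresholds $\eta(t,j)$, $(t,j)\in\mathbb Z^2$, equal to $2$ with probability $\theta$ and to $1$ otherwise. A {\it path} is an integer function $w$ on an interval of columns $t$. Put
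\[
\kappa_\ell(w;t)=w(t-\ell)-2w(t)+w(t+\ell).
\]
The path is {\it stable} if $\kappa_1(w;t)\le\eta(t,w(t))$ at each interior column. Lowering the neighbors of a point preserves its stability. Hence stable paths can be {\it glued}: their lower envelope is stable if, at each of its interior columns, the minimum is attained by a path for which that column is interior.

Given two end points, the integer part of their chord is stable, and no stable path joining them lies more than $({\rm length})^2/4$ below the chord. By gluing there is a lowest one, the {\it minimal path} $\Gamma$. Gluing also shows that a stable path which is $\ge\Gamma$ at both ends of a subinterval is $\ge\Gamma$ throughout it. In particular, segments of minimal paths are minimal.

For $n\in\mathbb Z$ let $H(n)$ be the lowest stable path on $[0,L+1]$ with $H_0=n$ and $H_{L+1}=H_L$. It is nondecreasing in $n$ and at least $n-L(L+1)$. It is also a minimal path, since a lower stable path with the same ends would yield a competitor after lowering its last value. Read $H_t$ as the number of topplings of site $t$, so that $h_t=H_{t-1}-H_t$ and $z_t=\kappa_1(H;t)$. A toppling never crosses a stable path lying above the current one. Thus, in any order, the avalanche started from $H(n-1)$ ends at $H(n)$. So does an empty pile fed with $n\ge L(L+1)$ grains. The sequence $H(n)$ therefore describes the steady state, and $0\le z_t\le2$ in it.

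Three facts follow from this construction. First, a time shift is a vertical shift of $\eta$, so $\langle H_t(n+1)-H_t(n)\rangle=1$. Second, the history up to time $n$ is determined by the thresholds on or below $H(n)$. Given that history, the thresholds strictly above $H(n)$ keep their original law. Third, let $H^y(m)$ be the same construction on $[y,L+1]$ with value $m$ at $y$. It is a stationary pile of size $L-y$ that depends only on the columns beyond $y$. By gluing, $H(n)=H^y(H_y(n))$ on $[y,L+1]$. By no-passing, a relaxing path that currently has value $m$ at $y$ lies on or below $H^y(m)$.

Since $0\le z_t\le2$, for $1\le X\le L$ we have
\begin{equation}
0\le H_t-H_X-(X-t)h_{X+1}\le X(X+1),\qquad 0\le t\le X+1 .
\label{range}
\end{equation}
Taking $t=0$ and $X=x$ shows that site $x$ topples at least once in any $x^2+x+1$ consecutive avalanches. Hence $p(x)\ge1/(x^2+x+1)$.

Equations (\ref{main})--(\ref{time}) are trivial for bounded $x$. From now on $x\le L$ is large and fixed, $\Lambda=\Lambda(x)$, and
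\[
p=p(x),\quad S=\max(x,1/p),\quad \lambda=\ln x,\quad r=\lfloor x/8\rfloor,\quad M=\big\lceil\exp(3\sqrt{\lambda\ln\lambda})\big\rceil .
\]

Estimates for minimal paths carry over to the pile by the following {\it transfer rule}. Suppose that a property of minimal paths of length at most $x$ fails with probability at most $x^{-50}$, for each choice of end points. Then, in a pile of any size, it holds for all such segments of $H(n)$ inside $[0,2x^2]$, except with probability $x^{-30}$.

To see this, take $X=\min(2x^2,L)$ and condition on the columns beyond $X$. They determine $h_{X+1}$ as a function $h(m)$ of $m=H_X$. By (\ref{range}), $n-m-Xh(m)$ must lie in $[0,X(X+1)]$. The law of $h(m)$ does not depend on $m$, so the mean number of such $m$ is $X(X+1)+1$. For each of them, (\ref{range}) leaves at most $Cx^{11}$ choices for the end points of a segment. The corresponding minimal paths are independent of the conditioning, and a union bound proves the rule.

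For $\ell\le r$ let $k(\ell)$ be the largest integer such that, for all end values, the minimal path on $[-\ell,\ell]$ satisfies
\[
P\big(\kappa_\ell(\Gamma;0)<k(\ell)\big)\le x^{-100}.
\]
Define $\rho$ by letting $\rho r^2$ be the same quantity for $\ell=r$, with $x^{-50}$ in place of $x^{-100}$. Then $0\le k(\ell)\le2\ell^2$ and $0\le\rho\le2$. Call a path {\it regular} if $\kappa_\ell\ge k(\ell)$ wherever it is defined, for all $\ell\le r$. By a union bound over its segments, a minimal path with given ends and length at most $x$ is regular except with probability $x^{-90}$.

Lower bounds on second differences give approximate convexity. If a real function $f$ has $\kappa_j(f;\cdot)\ge-e$ for all $j\le\ell$, with $e\ge0$, then
\begin{equation}
f\le\text{chord}+e\quad\text{on every interval of length at most }2\ell .
\label{chord}
\end{equation}
Indeed, apply the hypothesis at the maximum of $f-\text{chord}$, with $j$ the distance to the nearer end. Applying (\ref{chord}) also at a point $c$, on intervals that begin or end at $c\mp\ell$, gives for $E\ge0$
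\begin{equation}
f(c\pm\ell)=0,\ \ f(c)\ge-E/2\quad\Longrightarrow\quad -E-2e\le f\le e\ \text{ on }[c-\ell,c+\ell].
\label{conf}
\end{equation}

Lower bounds on $k$ come from strips. Let $\gamma$ be a real function on an interval and $W\ge1$. Suppose that with probability at least $q$ the strip $\gamma\le w\le\gamma+W$ is {\it crossed}, meaning that it contains a stable path over the whole interval. Among $\lceil100\lambda/q\rceil$ disjoint vertical translates, one is then crossed except with probability $x^{-100}$. With the same exception, a minimal path whose given ends are not above $\gamma$ obeys
\begin{equation}
\Gamma\le\gamma+C\lambda W/q .
\label{strip}
\end{equation}
Adding to $\gamma$ an affine function with integer coefficients does not change the crossing probability. On $[t-\ell,t+\ell]$ this can bring the ends of $\gamma$ to within $2\ell$ above any prescribed values. Therefore
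\begin{equation}
k(\ell)\ge\kappa_\ell(\gamma;t)-C(\ell+\lambda W/q).
\label{kstrip}
\end{equation}

\medskip
The first step of the proof relates $k$ to the avalanches. Let $P_*$ and $\langle\cdot\rangle_*$ denote conditioning on site $x$ having toppled in the avalanche that ends at $\gamma=H(0)$. Let $\gamma'$ be the state after the next such avalanche, and $U=\gamma'-\gamma$. Then $U\ge1$ on $[0,x]$. By Kac's cycle formula for stationary sequences, $\langle U(t)\rangle_*=1/p$, and $\gamma'$ has the law of $\gamma$ up to a vertical shift. By the transfer rule, both paths are regular on $[0,x]$ except with $P_*$-probability $x^{-27}$. Define $\delta(0)=0$ and
\[
\delta(\ell)=\max_{1\le j\le\ell}\ \max_{2j\le t\le x-2j}\big\langle|\kappa_j(\gamma;t)-k(j)|\big\rangle_* .
\]
Since $\kappa_\ell(\gamma;t)=\sum_{|s|<\ell}(\ell-|s|)z_{t+s}$, we have
\[
\sum_{|s|<\ell}(\ell-|s|)\,\kappa_j(\gamma;t+s)=\sum_{|s|<j}(j-|s|)\,\kappa_\ell(\gamma;t+s),
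\]
where the weights add up to $\ell^2$ and $j^2$. Average this at $t=\lfloor x/2\rfloor$. The transfer rule gives $\langle\kappa_\ell\rangle_*\ge k(\ell)-1$ and $\langle\kappa_r\rangle_*\ge\rho r^2-1$. Hence, for $j\le\ell\le r$,
\begin{equation}
k(j)\ge(j/\ell)^2k(\ell)-\delta(j)-1,\qquad k(j)\ge\rho j^2-\delta(j)-1 .
\label{scales}
\end{equation}

Now take $I=[t-\ell,t+\ell]\subset[\ell,x-\ell]$, and let $W$ be twice the expectation of $\max_IU$ given the history up to time $0$. With conditional probability at least $1/2$, the path $\gamma'$ crosses the strip $\gamma+1\le w\le\gamma+W$ over $I$. The thresholds in this strip have their original law, so (\ref{kstrip}) applies with $q=1/2$ to each realization of $\gamma$. Together with regularity this gives
\begin{equation}
\big\langle|\kappa_\ell(\gamma;t)-k(\ell)|\big\rangle_*\le C\lambda\big(x+\langle\max_IU\rangle_*\big).
\label{gap}
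\end{equation}

If $\ell<M^2$, bounding the maximum by the sum gives $\langle\max_IU\rangle_*\le3M^2/p$. Otherwise put $m=\lfloor\ell/M\rfloor$, $d=\lfloor m/M\rfloor$ and $e=\delta(m)+1$. Choose at most $CM$ centers $c\in I$ so that each $s\in I$ is within $m/2$ of one of them, and let $E_c=\kappa_m(\gamma;c)-k(m)$. Subtract from $\gamma$ and $\gamma'$ the same parabola, of second difference $k(m)/m^2$, to obtain $f$ and $f'$ with $f(c\pm m)=0$. If both paths are regular, (\ref{scales}) shows that (\ref{chord}) holds for $f$ and $f'$ up to length $2m$, and (\ref{conf}) gives $f(s)\ge-E_c-2e$.

Let $s_1\le s\le s_2$ be the multiples of $d$ adjacent to $s$. Use (\ref{chord}) for $f'$ on $[s_1,s_2]$, and for $f$ between $s$ and $c\pm m$:
\[
f'(s)\le\max_if'(s_i)+e,\qquad f(s_i)\le f(s)+(2/M)(E_c+2e)+e .
\]
Thus $U(s)\le\max_iU(s_i)+3e+2E_c/M$. Without regularity we still have $U(s)\le\max_iU(s_i)+x^2$, because $|\kappa_1(U;\cdot)|\le2$. Summing over the $CM^2$ grid points and the $CM$ centers, we get $\langle\max_IU\rangle_*\le CM^2/p+C\delta(m)$. Then (\ref{gap}) becomes
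\[
\delta(\ell)\le C\lambda\big[M^2S+\delta(\lfloor\ell/M\rfloor)\big].
\]
After at most $1+\lambda/\ln M$ iterations this yields $\delta(r)\le\Lambda S$. Define
\[
e(\ell)=\ell+\max_{0\le j\le\ell}\,[\rho j^2-k(j)],\qquad b(R)=\max_{R\le\ell\le r}e(\ell)/\ell ,
\]
so that $\ell\le e(\ell)\le3\ell^2$. By (\ref{scales}) we have proved
\begin{equation}
e(r)\le\Lambda S .
\label{top}
\end{equation}

\medskip
The second step shows that stable paths much more convex than $\rho t^2/2$ are rare. For a path $w$, call $f=w-\rho t^2/2$ its {\it reduced form}. If $w$ is regular, $f$ satisfies (\ref{chord}) and (\ref{conf}) with $e=e(\ell)$. Suppose that its length is between $R$ and $2r$, with $R\le r$. By (\ref{chord}), the mean slope of $f$ over the first $2^iR$ steps exceeds that over the first $2^{i+1}R$ steps (or over the whole path, if shorter) by at most $b(R)$. Summing over $i$, and doing the same from the other end, gives
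\begin{equation}
f\le\text{chord}+2\lambda b(R)R\quad\text{at distance $R$ from either end.}
\label{end}
\end{equation}

We also need the symmetries of the thresholds. Consider the event that some stable path has a reduced form obeying given inequalities. These inequalities can be translated, reflected, and shifted by any real affine function without lowering the probability, provided that they are relaxed by $(1+|t-c|)/2$ at column $t$. Here $c$ is a column of our choice. The relaxation comes from rounding the value at $c$ and the slope of the shift to integers.

Given a real affine function $a$, a {\it pin} of half-width $R\le r$ and strength $g$ is a stable path on $[-R,R]$ with $f-a\le0$ at $0$ and $f-a\ge gR$ at $\pm R$. We claim that, for each $a$,
\begin{equation}
P(\text{there is such a pin})\le400\lambda R/r\qquad\text{if } g\ge3\lambda b(R).
\label{pin}
\end{equation}
Suppose not, and write $b=b(R)$ and $Z=3br$. Fix any end values on $[-r,r]$, and measure reduced forms from their chord. Move the pin event to each of the centers $c\in2R\mathbb Z\cap[-r/2,r/2]$, so that it reads
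\[
f(c)\le-Z,\qquad f(c\pm R)\ge-Z+(g-2)R .
\]
There are at least $r/(4R)$ such events and they are independent, so one occurs except with probability $x^{-100}$.

For each center, take the lattice point of column $c$ with reduced value in $[-Z,1-Z)$, and join it to the two ends by minimal paths. Except with probability $x^{-80}$, all these paths and the minimal path $\Gamma$ on $[-r,r]$ are regular. By (\ref{end}), the reduced values of the joining paths at $c\pm R$ are at most $1-Z+6bR+2\lambda bR$, which is below the pin. They can therefore be glued to it, and so $\Gamma$ has $f(c)\le-Z$. By (\ref{chord}), $f(0)\le-2Z/3+br=-br$. Thus $\kappa_r(\Gamma;0)\ge\rho r^2+1$ except with probability $x^{-50}$, for all end values. This contradicts the definition of $\rho$ and proves (\ref{pin}).

\medskip
The third step carries (\ref{top}) down to the lattice scale. The idea is that a locally steep path, glued to its mirror image, forms a pin. We claim that
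\begin{equation}
e(\ell)\le C\lambda\big[\lambda b(R)\ell+e(d)\big]\qquad\text{if } 1\le d\le\ell\le R/\lambda\ \text{ and }\ R(R/d)^4\le r/\lambda^2 .
\label{down}
\end{equation}
Put $g=3\lambda b(R)$. Take a minimal path on $[-2R,2R]$ with fixed ends, and measure its reduced form $f$ from its chord. By (\ref{pin}) at half-width $2R$, with probability at least $3/4$ the path is regular and $f(0)\ge-2gR$. In that case $|f|\le5gR$, by (\ref{conf}). We first show that, with probability at least $1/2$, these properties hold together with
\begin{equation}
|f(s+d)-f(s)|\le20gd\qquad\text{for all } s\in d\mathbb Z\cap[-R,R-d].
\label{incr}
\end{equation}

Otherwise they hold and (\ref{incr}) fails with probability at least $1/4$. Specify $s$, the sign of the increment, and the smaller of the two values to precision $gd$. There are at most $C(R/d)^2$ choices. Translate, and reflect if needed. Then, for some affine $a$ and with probability at least $(d/R)^2/C$, there is a stable path on $[-R,d]$ with
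\[
f-a\ge-11gR\ \text{ everywhere},\qquad (f-a)(0)\le0,\qquad (f-a)(d)\ge19gd .
\]
Remove $a$ and tilt by the slope $-14g$. Consider this event and its mirror image under $t\mapsto d-t$. They provide stable paths on $[-R,d]$ and on $[0,R+d]$ whose reduced forms obey
\[
f_1(-R)\ge(2g-1)R,\quad f_1(0)\le1,\quad f_1(d)\ge4gd;\qquad
f_2(0)\ge4gd,\quad f_2(d)\le d,\quad f_2(R)\ge(2g-1)R .
\]
By the Harris inequality both paths exist with probability at least $(d/R)^4/C\ge\lambda^2R/(Cr)$. Since $f_1<f_2$ at $0$ and $f_2<f_1$ at $d$, they glue into a pin of half-width $R$ and strength $g$. This contradicts (\ref{pin}).

When the path is regular and (\ref{incr}) holds, (\ref{conf}) at scale $d$ shows that $f$ varies by at most $W=C[g\ell+e(d)]$ over any block of length $2\ell$ in $[0,R-d]$. Take $n=\lfloor R/(3\ell)\rfloor$ consecutive blocks. In each one the path crosses a strip $(i-1)W\le f\le(i+2)W$, where $i$ is the integer part of $f/W$ at the start of the block. There are at most $Cn$ choices for the first $i$ and three for each later one. Different blocks are independent, so the largest crossing probability $q$ of these strips satisfies $1/2\le Cn(3q)^n$. As $n$ is large, $q\ge1/4$. Applying (\ref{kstrip}) to subintervals gives $k(j)\ge\rho j^2-C\lambda W$ for all $j\le\ell$, which is (\ref{down}).

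Now let $\epsilon=\sqrt{(\ln\lambda)/\lambda}$, so that $M^\epsilon\ge\lambda^3$ and $x^\epsilon\le\Lambda$. Let $\ell_*$ maximize $e(\ell)/\ell^{1-\epsilon}$ over $1\le\ell\le r$. If $\lambda^2<\ell_*\le r/M^6$, we can use (\ref{down}) with $\ell=\ell_*$, $R=M\ell_*$ and $d=\lfloor\ell_*/\lambda^2\rfloor$. Maximality gives $b(R)\ell_*\le\lambda^{-3}e(\ell_*)$ and $e(d)\le\lambda^{-3/2}e(\ell_*)$. Then $e(\ell_*)\le C\lambda^{-1/2}e(\ell_*)$, which is impossible.

So either $\ell_*\le\lambda^2$ and $e(\ell_*)/\ell_*\le3\lambda^2$, or $\ell_*>r/M^6$ and $e(\ell_*)/\ell_*\le M^6e(r)/r$. Since $e(\ell)/\ell\le x^\epsilon e(\ell_*)/\ell_*$ for every $\ell$, Eq.~(\ref{top}) gives in both cases
\begin{equation}
b(1)\le\Lambda S/x .
\label{all}
\end{equation}

\medskip
The fourth step makes this bound two-sided. Write $b=b(1)$, $g=3\lambda b$ and $r_0=\lfloor r/\lambda^4\rfloor$, and let $v(t)=f(t+1)-f(t)$ be the reduced slope. On a regular path of length at most $2r$, Eq.~(\ref{end}) with $R=1$ gives
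\begin{equation}
v(t)\ge v(s)-4\lambda b\qquad(s<t).
\label{loss}
\end{equation}
To bound increases of $v$, define a {\it rise} relative to an affine function $a$. It is a stable path on some $[s,t+1]\subset[0,r_0]$, with $s<t$, on which $|f-a|\le10gr_0$, and for which the first slope of $f-a$ is at most $-5g$ and the last is at least $5g$.

Let $R=20r_0$. Join the points of a rise at $s+1$ and at $t$ by minimal paths to the lattice points of columns $-R$ and $R$ with $f-a\in[2gR,2gR+1)$. There are at most $x^4$ possible joining paths, so all are regular except with probability $x^{-80}$. Relative to $a$, their chords have slopes at most $3g$ in absolute value. By (\ref{end}) they lie below the rise at $s$ and at $t+1$, and the left one has $f-a\le14gr_0\le gR$ at column $0$. Gluing the three paths gives a pin of strength $g$ relative to $a+gR$. By (\ref{pin}), a rise relative to a given $a$ exists with probability at most $C\lambda^{-3}$.

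Let $J=\lceil100\lambda\rceil$. Suppose that a minimal path inside $[0,r_0]$, with given ends, is regular and has $v(t)\ge v(s)+13gJ$ for some $s<t$. Put $s_0=s$, and let $s_{i+1}$ be the first column after $s_i$ where $v\ge v(s_i)+12g$. Since $v$ grows by at most $2$ per step, $s_J\le t$. The $J$ segments $[s_i,s_{i+1}+1]$ have disjoint interiors.

By (\ref{loss}), segment $i$ is a rise relative to any $a$ whose slope is within $g$ of $v(s_i)+6g$ and whose value at $s_i$ is within $gr_0$ of $f(s_i)$. Such an $a$ can be found in the family
\[
a(u)=f(s)+jgr_0+[v(s)+j'g](u-s),\qquad j,j'\in\mathbb Z,\quad |j|,|j'|\le CJ .
\]
For a fixed family, a rise relative to some member exists with probability at most $CJ^2\lambda^{-3}\le1/2$. By the van den Berg--Kesten inequality, $J$ disjoint ones have probability at most $2^{-J}\le x^{-69}$. The family is determined by $s$, $f(s)$ and $v(s)$, which take at most $x^5$ values. Together with (\ref{loss}), this shows that $v$ oscillates by at most $C\lambda^2b$, except with probability $x^{-50}$.

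For the pile, $v(t-1)=-h_t-\rho(t-1/2)$. Apply the transfer rule and chain windows of length $r_0$. Except with probability $x^{-30}$ the profile is {\it flat}, by which we mean that for $1\le s,t\le\min(2x^2,L+1)$
\begin{equation}
|h_s-h_t-\rho(t-s)|\le B\max(1,|t-s|/x),\qquad B=C\lambda^6b\le\Lambda S/x .
\label{flat}
\end{equation}
The same holds for each $H^y(m)$, with the same $\rho$ and $B$ and with sites counted from $y$.

\medskip
The fifth step removes the case $S=x$, by showing that
\begin{equation}
p\le\Lambda/x,\qquad\text{and hence}\qquad B\le\Lambda/(xp).
\label{hyper}
\end{equation}
Let $W=x/\lambda^4$ and $c=\lfloor x/2\rfloor$. Call a fixed path $\gamma$ on $[0,x]$ {\it easy} if the strip $\gamma+1\le w\le\gamma+W$ is crossed with probability at least $1/2$. We first show that minimal paths are almost never easy.

Let $\gamma$ be easy, and choose an integer $n\le C\lambda$ with $2W^2\theta^n\le1/4$. A path in the strip with $\kappa_1=2$ on $n$ given consecutive columns is fixed there by two of its values, and it is stable there with probability $\theta^n$. Hence there are fixed columns $t_0\in[c-n,c-1]$ and $t_1\in[c+1,c+n]$ such that, with probability at least $1/(4n^2)$, the strip is crossed by a path with $\kappa_1\le1$ at both.

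This event does not involve the thresholds of those two columns. So, with conditional probability $\theta^2$, the first such path in a fixed ordering has threshold $2$ at both. Shift each column $t$ of thresholds up by $\chi(t)=(t_0-t)_++(t-t_1)_+$, which preserves their law. Adding $\chi$ to the path raises $\kappa_1$ by one at $t_0$ and $t_1$ only, so the result is stable for the shifted thresholds. Thus the strip of width $W$ above $\gamma+\chi-\lfloor x/3\rfloor$ is crossed with probability at least $\theta^2/(4n^2)$. Its ends are not below those of $\gamma$, and $\chi(c)=0$. By (\ref{strip}), the minimal path with the same ends as $\gamma$ has
\[
\Gamma(c)\le\gamma(c)-\lfloor x/3\rfloor+C\lambda^3W<\gamma(c),
\]
except with probability $x^{-100}$. For given ends, apply this to the easy path that is lowest at $c$ among the possible shapes of $\Gamma$. It follows that $\Gamma$ is easy with probability at most $x^{-100}$.

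Return to $\gamma$, $\gamma'$ and $U$ of the first step. By the transfer rule, $\gamma$ is easy with $P_*$-probability $o(1)$. The thresholds above $\gamma$ have their original law, so $P_*(\max_{[0,x]}U\le W)\le1/2+o(1)$. We may assume $p\ge1/x$, and then $B\le\Lambda$. When both profiles are flat, the slope of $U$ oscillates by at most $2B$ on $[0,x]$. Then $U$ exceeds its maximum over a grid of $CB\lambda^4$ points by at most $W/2$. Markov's inequality now gives $1/2-o(1)\le CB\lambda^4/(pW)$, which proves (\ref{hyper}).

\medskip
We can now count the grains that move. Let $\Delta_y(\tau)$ be the height of stack $y$ at time $0$ minus its lowest height up to time $\tau$, including all intermediate stages of the avalanches. Because stacks lose grains from the top, this is the number of grains present at $y$ at time $0$ that have left it by time $\tau$. Take $y\le\min(x+1,L)$ and an integer $Y\in[x,x^2]$.

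At any stage, the relaxing path has some value $m\in[H_{y-1}(0),H_{y-1}(\tau)]$ at $y-1$, and it lies on or below $H^{y-1}(m)$. Put $V=H^{y-1}(m)-H(0)$, so that $0\le V\le H(\tau)-H(0)$. The height lost by stack $y$ is at most $V(y)-V(y-1)$. If both profiles are flat, the increments $V(t)-V(t-1)$ with $y\le t<y+Y$ differ from the first one by at most $2BY/x$. If this range includes $t=L+1$, the increment there is zero. Otherwise their average is at most $V(y-1+Y)/Y$. Hence
\[
\Delta_y(\tau)\le\frac{H_t(\tau)-H_t(0)}{Y}+\frac{2BY}{x},\qquad t=\min(y-1+Y,L),
\]
when all the profiles involved are flat. In any case this holds with $2Y$ as the last term, since slopes lie in $[0,2]$.

By stationarity, the mean number of $m\in(H_{y-1}(0),H_{y-1}(\tau)]$ for which $H^{y-1}(m)$ is not flat is at most $\tau x^{-30}$. For any event $A$ we conclude that
\begin{equation}
\big\langle\Delta_y(\tau)\,{\bf 1}_A\big\rangle\le2\tau/Y+2BY\,P(A)/x .
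\label{depth}
\end{equation}

Take $\tau=1$ and $Y=x$, and let $A$ be the event that site $x$ topples. Counting also the added grain, the mean number of grains that one avalanche carries from $y$ beyond $x$ is at most $2/x+2Bp+p$. By (\ref{hyper}) this is at most $\Lambda/x$. One grain is added per avalanche, so by stationarity the mean number of such flights per avalanche equals their mean number per grain. This proves (\ref{main}).

Setting $x=y$ in (\ref{main}) and summing over $y$ gives (\ref{number}). If $l_x<x/K$, some flight starts in $(x+1-x/K,x]$, and this has probability at most $\Lambda/K$. If $l_x>Kx$, some flight goes from $[1,x]$ to a site beyond $\lfloor Kx\rfloor$. This has probability at most $x\Lambda(x^2)/\lfloor Kx\rfloor\le\Lambda/K$. Thus (\ref{length}) holds.

For the passage times, note first that $P(T_x<\tau)\le\tau p(x)$ for integer $\tau$, because site $x$ must topple. Conversely, let $x'\le L$ be $x$ or $x+1$. The grains added at times $1,\dots,\tau$ that are still in $[1,x']$ at time $\tau$ lie above the lowest levels reached by those stacks. Mean heights do not depend on time, so the mean number of these grains is at most $\sum_{y\le x'}\langle\Delta_y(\tau)\rangle$. It is also at least $\tau P(T_{x'}\ge\tau)$. With $\tau=\lceil K/p\rceil$ and $Y=\lceil x\sqrt K\rceil$, Eqs.~(\ref{depth}) and (\ref{hyper}) give
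\begin{equation}
P(T_{x'}\ge\tau)\le4x/Y+4BY/\tau\le\Lambda/\sqrt K .
\label{late}
\end{equation}
These two bounds, with $p\le\Lambda/x$, prove (\ref{time}).

\medskip
Let us see what this implies for the histograms $\phi(l)$ and $\psi(\tau)$ of all flights and all trapping times. By (\ref{length}), for each large $l\le L$ the tracer makes a flight of length $l^{1+o(1)}$ with probability $1-o(1)$. Taking $K=2\Lambda(L)$ and $x=\lceil K^{3i}\rceil$, $i=1,2,\dots$, gives disjoint ranges of lengths in (\ref{length}). Hence, for large $L$,
\begin{equation}
C^{-1}\sqrt{\ln L/\ln\ln L}\le\langle N_L\rangle\le\exp\big(C\sqrt{\ln L\,\ln\ln L}\big).
\end{equation}

For the trapping times, Eq.~(\ref{late}) with $x'=x+1$ and the bound $P(T_{x+1}<\tau)\le\tau p(x+1)$ give $p(x+1)\ge p(x)/\Lambda(x)$. Given a large $\tau\le1/p(L)$, let $x$ be the first site with $1/p(x)\ge\tau$. Then $x$ is large, $1/p(x)\le\Lambda(x)\tau$, and $x\le\tau^{1+o(1)}$ by (\ref{hyper}). The longest trapping time in $[1,x]$ lies between $T_x/N_x$ and $T_x$. By (\ref{number}) and (\ref{time}), it equals $\tau^{1+o(1)}$ with probability $1-o(1)$.

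Every scale $l^{1+o(1)}$ up to $L$, and every scale $\tau^{1+o(1)}$ up to the typical transit time, therefore carries a fraction $L^{-o(1)}$ of its histogram. In this coarse-grained sense,
\begin{equation}
\phi(l)\sim1/l,\qquad \psi(\tau)\sim1/\tau .
\label{laws}
\end{equation}
No other exponent can describe either histogram over a part of these ranges whose end points differ by a power of $L$.

These results are asymptotic, but they can be set against the data of Ref.~\cite{BC}. The trapping time histogram measured there for $L=400$ begins with a slope $-0.97\pm0.05$. The random walk left this regime unexplained, and it agrees with (\ref{laws}). The steeper tail at longer times is the regime of deep burial studied in Ref.~\cite{PD}, which we do not address. The flight exponent $2.13\pm0.05$ was measured for flights starting at $x=2$. It is compatible with (\ref{main}), and our bounds do not determine it. What fails is the use of that distribution at all positions.

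To conclude, we have proved that the flights of a grain in the Oslo pile grow in proportion to its distance from the wall, up to subpolynomial factors. The mean flight length is $L^{1-o(1)}$, and the whole pile is crossed in $L^{o(1)}$ flights.

\end{document}
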